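\documentclass{amsart}
\usepackage{times,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\gn}{\mathfrak{g}^{\natural}}
\newcommand{\rn}{\rho^{\natural}}
\newcommand{\hr}{\hat{\rho}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Bailey chains and extended superconformal algebras]
{Minimal models, the Bailey chain and $N$-extended superconformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Bailey flows from the minimal model $M(p,p')$ to the $N=1$ and $N=2$
superconformal algebras are the first two members of an infinite family. For every $N$,
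a Bailey chain with one finite parameter per supercurrent carries $M(p,p')$ to the vacuum
character of a simple $SO(N)$-extended superconformal algebra. The same chain reaches the
small and large $N=4$ algebras and the exceptional $N=7$ and $N=8$ algebras. The resulting
formulas are subtraction-free. To identify them we prove a closed bosonic formula for these
vacuum characters at fractional levels above the critical level.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Bailey's lemma~\cite{Bailey} turns one $q$-series identity into another. Andrews~\cite{A84}
saw that its output can be used again as input, so that a single identity starts a whole
chain. Foda and Quano~\cite{FQ} fed the chain with polynomial versions of Virasoro characters
and obtained characters of other minimal models. Such a passage between conformal field
theories is known as a Bailey flow.

Berkovich, McCoy and Schilling~\cite{BMS95} discovered that the two free parameters of the
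lemma produce supersymmetry. If one of them stays finite, the unitary model $M(p-1,p)$ flows
to an $N=1$ model. If both stay finite, it flows to an $N=2$ model. Deka and
Schilling~\cite{DS} extended this to the nonunitary models $M(p,p')$ and reached the $N=2$
vacuum character with $c=3(1-\frac{2p}{p'})$. The trinomial version of the lemma~\cite{AB}
also leads to $N=2$. It is natural to ask whether the match between parameters and
supercurrents is an accident of $N\le 2$.

We prove that it holds for all $N$. Let $W_k$ be the simple $SO(N)$-extended superconformal
algebra of Bershadsky and Knizhnik~\cite{Bersh,Kn} at level
$k=\frac{p}{p'}+\lceil\frac N2\rceil-2$. For $N=2m$ and $p<p'$ our main result,
Theorem~\ref{thm:main}, reads
\begin{equation*}
\ch W_k=\frac{(q)_\infty}{D}\sum_{n_1\ge\cdots\ge n_m\ge0}\frac{Y^{p,p'}_{n_m}}{(q)_{2n_m}}
\prod_{i=1}^m q^{n_i}\!\!\prod_{\substack{l\ge0\\ l\notin[n_i,n_{i-1}]}}\!\!
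(1+z_iq^{l+\frac12})(1+z_i^{-1}q^{l+\frac12}).
\end{equation*}
Here $n_0=\infty$, the series $1/D$ counts the modes of the $SO(N)$ currents, and
$Y_n^{p,p'}$ is the finitized vacuum character of $M(p,p')$, which has nonnegative
coefficients. The case $m=1$ is the formula of~\cite{DS}. The theorem also covers odd $N$,
$p>p'$, the small and large $N=4$ algebras, and the algebras attached to $G(3)$ and $F(4)$.

Once the parameters are chosen, summing the chain is classical; it is an instance of Andrews'
multiple series transformation~\cite{A75}. The difficulty is to show that the sum is the
character of the \emph{simple} algebra. By Arakawa's theorem~\cite{Ar}, this is a question
about an affine Lie superalgebra at fractional level. Gorelik and Kac~\cite{GK15} proved the
Kac--Wakimoto character formula for large classes of modules that are integrable over the
largest even component. They conjectured a general reduction from fractional to integer level
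and proved it in a number of cases, among them $\mathfrak{osp}(3|2)$ and
$\mathfrak{psl}(2|2)$; see~\cite{KW17} for applications to $N=3,4$, and~\cite{GS,GK25} for
later work on admissible modules. Our levels are admissible for an $\sll_2$ component, which
for $N\ge5$ is the smaller one. We have not found the required formula for general $N$ in the
literature, and we prove it directly (Theorem~\ref{thm:bose}). The proof adapts the Casimir
argument of~\cite{KW88,GK15}. Its use of Weyl group invariance of characters is in the spirit
of~\cite{GS}.

Section~\ref{sec:bailey} collects the Bailey pairs and chain steps that we use.
Section~\ref{sec:char} introduces the algebras and proves the bosonic formula. The Bailey flow
and some examples are in section~\ref{sec:flow}. Section~\ref{sec:concl} lists the cases that
remain open.

\section{The Bailey chain}\label{sec:bailey}

\subsection{Three steps of the chain}
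We write $(a)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $(a_1,\dots,a_l)_n=(a_1)_n\cdots(a_l)_n$, and
$\qb{n}{r}$ is the $q$-binomial coefficient, zero unless $0\le r\le n$. All \textbf{Bailey
pairs} in this paper are relative to $q$, that is,
\begin{equation}\label{eq:pair}
\beta_n=\sum_{r=0}^n\frac{\alpha_r}{(q)_{n-r}(q^2)_{n+r}}\qquad(n\ge0).
\end{equation}

\begin{theorem}[Bailey's lemma~\cite{A84,Bailey}]
If $(\alpha_n,\beta_n)$ is a Bailey pair, then so is
\begin{equation*}
\begin{split}
\alpha'_n&=\frac{(\rho_1,\rho_2)_n\,(q^2/\rho_1\rho_2)^n}{(q^2/\rho_1,q^2/\rho_2)_n}\,\alpha_n,\\
\beta'_n&=\sum_{r=0}^n\frac{(\rho_1,\rho_2)_r\,(q^2/\rho_1\rho_2)_{n-r}\,(q^2/\rho_1\rho_2)^r}
{(q)_{n-r}\,(q^2/\rho_1,q^2/\rho_2)_n}\,\beta_r.
\end{split}
\end{equation*}
\end{theorem}

For $0\le r\le n\le\infty$ put
\begin{equation}\label{eq:vw}
\begin{split}
v_{n,r}&=\frac{q^{r(r+2)/2}(-q^{\frac12})_r(-q^{n+\frac32})_\infty}{(q)_{n-r}},\\
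w_{n,r}(z)&=q^r\,(-q^{\frac12}z,-q^{\frac12}z^{-1})_r\,
(-q^{n+\frac32}z,-q^{n+\frac32}z^{-1})_\infty ,
\end{split}
\end{equation}
with $q^{\infty}=0$. Both have nonnegative coefficients. We need three specializations of the
lemma, with zero, one and two finite parameters. The limit $\rho_1,\rho_2\to\infty$ gives
\begin{equation}\label{eq:S0}
\alpha'_n=q^{n(n+1)}\alpha_n,\qquad \beta'_n=\sum_{r=0}^n\frac{q^{r(r+1)}}{(q)_{n-r}}\beta_r.
\end{equation}
The choice $\rho_1\to\infty$, $\rho_2=-q^{\frac12}$ gives
\begin{equation}\label{eq:S1}
\alpha'_n=q^{n(n+2)/2}\frac{1+q^{\frac12}}{1+q^{n+\frac12}}\,\alpha_n,\qquad
(-q^{\frac32})_\infty\,\beta'_n=\sum_{r=0}^n v_{n,r}\beta_r.
\end{equation}
For $\rho_1=-q^{\frac12}z$ and $\rho_2=-q^{\frac12}z^{-1}$ we have $q^2/\rho_1\rho_2=q$. The
factors indexed by $n-r$ then cancel, and
\begin{equation}\label{eq:S2}
\begin{split}
\alpha'_n&=q^n\frac{(1+q^{\frac12}z)(1+q^{\frac12}z^{-1})}
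{(1+q^{n+\frac12}z)(1+q^{n+\frac12}z^{-1})}\,\alpha_n,\\
(-q^{\frac32}z,-q^{\frac32}z^{-1})_\infty\,\beta'_n&=\sum_{r=0}^n w_{n,r}(z)\beta_r.
\end{split}
\end{equation}

\subsection{The vacuum Bailey pair of $M(p,p')$}
Let $p\ge1$ and $p'\ge2$ be coprime. Let $\epsilon(n)$ be $1$ if $n\equiv0$, be $-1$ if
$n\equiv-1\pmod{p'}$, and be $0$ otherwise. Set
\begin{equation}\label{eq:seed}
\alpha^{p,p'}_n=\epsilon(n)\,q^{\frac{p}{p'}n(n+1)-n}\,\frac{1-q^{2n+1}}{1-q},\qquad
\beta^{p,p'}_n=\frac{Y^{p,p'}_n}{(q)_{2n}},
\end{equation}
where
\begin{equation}\label{eq:Y}
Y^{p,p'}_n=\sum_{j\in\Z}q^{jp(jp'+1)}\left(q^{-jp'}\qb{2n}{n-jp'}
-q^{jp'+1}\qb{2n}{n-jp'-1}\right).
\end{equation}
This is a Bailey pair. Indeed, for $r\ge0$,
\begin{equation*}
T_r:=q^{-r}\qb{2n}{n-r}-q^{r+1}\qb{2n}{n-r-1}
=\frac{q^{-r}(1-q^{2r+1})(q)_{2n}}{(q)_{n-r}(q)_{n+r+1}},
\end{equation*}
and $T_{-1-r}=-T_r$, so that \eqref{eq:pair} unfolds to \eqref{eq:Y}. For $p<p'$ the
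polynomial $Y_n^{p,p'}$ is the finitized vacuum character of $M(p,p')$. In the notation
of~\cite{DS} one has $B_{0,1}(2n,1;q)=q^nY_n^{p,p'}$.

\subsection{Positivity and fermionic forms}
\begin{prop}\label{prop:pos}
Every $\beta_n^{p,p'}$ is a power series with nonnegative coefficients.
\end{prop}

\begin{proof}
Let $2\le p<p'$. We use the hook difference theorem~\cite[Theorem 1]{ABBBFV} with $K=p'$,
$i=1$, $\alpha=p-1$, $\beta=1$ and both bounds equal to $n$. It says that $Y_n^{p,p'}$ is the
generating function of the partitions $\lambda$ in an $n\times n$ box such that
$\lambda_i-\lambda'_i\ge1$ at each node $(i,i)$ and $\lambda_{i+p-2}-\lambda'_i\le p'-p-1$ at
each node $(i+p-2,i)$.

Since $T_r(q^{-1})=q^{r(r+1)-n(n-1)}T_r(q)$, we have
$Y_n^{p'-p,p'}(q)=q^{n(n-1)}Y_n^{p,p'}(q^{-1})$. This settles $p=1$, $p'\ge3$. For
$(p,p')=(1,2)$ the pair \eqref{eq:seed} is the unit Bailey pair, with
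$\beta_n=\delta_{n,0}$~\cite{A84}. Finally, the step \eqref{eq:S0} replaces $p$ by $p+p'$ and
preserves positivity.
\end{proof}

Quasiparticle expressions for $Y_n^{p,p'}$, governed by the continued fraction of $p'/p$, are
given in~\cite{BM,BMS97,Welsh}. In the unitary case~\cite{Berk,Melzer},
\begin{equation}\label{eq:unitary}
Y_n^{p,p+1}=\sum_{\mathbf m\in(2\Z_{\ge0})^{p-2}}q^{\frac14\mathbf m^tC\mathbf m}
\prod_{j=1}^{p-2}\qb{\frac12(m_{j-1}+m_{j+1})}{m_j},
\end{equation}
where $p\ge2$, $C$ is the Cartan matrix of $A_{p-2}$, $m_0=2n$ and $m_{p-1}=0$.

\section{$N$-extended character formulas}\label{sec:char}

\subsection{The algebras}
Let $\g$ be one of the Lie superalgebras in the following table. Its even part is
$\sll_2\oplus\gn$ and its odd part is $\C^2\otimes U$, with $N=\dim U$.
\begin{equation*}
\begin{array}{l|c|c|c|c|l}
\g&\gn&U&N&\Gamma&\text{superconformal algebra}\\\hline
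\mathfrak{spo}(2|N)&\mathfrak{so}_N&\C^N&\ge2&\Z&SO(N)\text{-extended}\\
\mathfrak{psl}(2|2)&\sll_2&\C^2\oplus\C^2&4&\Z&\text{small }N=4\\
D(2,1;a),\ a>0&\sll_2\oplus\sll_2&\C^2\otimes\C^2&4&\Z+\frac{2}{1+a}\Z&\text{large }N=4\\
G(3)&G_2&\C^7&7&\frac12\Z&\text{exceptional }N=7\\
F(4)&\mathfrak{so}_7&\C^8&8&\frac13\Z&\text{exceptional }N=8
\end{array}
\end{equation*}
Let $\theta$ be the positive root of the first $\sll_2$, and normalize the invariant form by
$(\theta,\theta)=2$. The form is then negative definite on the real span of the weights of
$\gn$, and $h^\vee=2-\frac N2$. For $D(2,1;a)$ the roots of $\gn$ have square lengths
$-\frac2{1+a}$ and $-\frac{2a}{1+a}$.

The weights $\eta$ of $U$ are $\pm\eta_1,\dots,\pm\eta_m$, where $m=\lfloor N/2\rfloor$,
together with $0$ if $N$ is odd. Put $z_i=e^{\eta_i}$. The odd root $\pm\frac\theta2+\eta$ is
isotropic exactly when $\eta\ne0$. Inspection of the root systems shows that the group
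$\Gamma$ contains $2(\xi,\xi')$ for every root $\xi$ and every isotropic root $\xi'$.

For $\mathfrak{psl}(2|2)$ we enlarge the Cartan subalgebra by a central element and an outer
derivation, so that the affinization is contragredient; see~\cite[Appendix]{Ar} and~\cite{GS}.
The derivation separates $\eta_1$ from $\eta_2$. This adds a null direction to the span of the
$\eta$, on which the form becomes negative semidefinite.

Let $V^k$ be the universal affine vertex algebra of $\g$ at level $k$, with simple quotient
$L_k$. Its minimal quantum Hamiltonian reduction $W^k$ is freely generated by currents for
$\gn$, by $N$ supercurrents of weight $\frac32$ transforming as $U$, and by a Virasoro field
with $c=\frac{k\operatorname{sdim}\g}{k+h^\vee}-6k+h^\vee-4$~\cite{KRW,KW04}. (For $N=3$ and
large $N=4$, the usual linear algebras are obtained from $W^k$ by adjoining free fields.) We
omit the factor $q^{-c/24}$ from characters. Thus
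\begin{equation}\label{eq:univ}
\ch W^k=\frac{\prod_\eta(-q^{\frac32}e^\eta)_\infty}{(q^2)_\infty\,D},\qquad
D=\prod_\xi(qe^\xi)_\infty,
\end{equation}
where $\eta$ runs over the $N$ weights of $U$ and $\xi$ over the $\dim\gn$ weights of the
adjoint representation. Let $W_k$ be the simple quotient of $W^k$.

For the rest of this section $k$ is a rational number with denominator $p'\ge2$, and
\begin{equation}\label{eq:hyp}
\kappa:=k+h^\vee>0,\qquad \Gamma\cap\tfrac1{p'}\Z=\Z.
\end{equation}
The second condition always holds for $\mathfrak{spo}(2|N)$, for $\mathfrak{psl}(2|2)$ and for
irrational $a$. In the other cases it asks that $p'$ be prime to the denominator of
$\frac{2}{1+a}$, to $2$, or to $3$. We set
\begin{equation*}
d=\tfrac N2-1\ge0,\qquad P=p'\kappa>0,\qquad u=p'(k+2)=P+\tfrac12Np'.
\end{equation*}
Then $u\ge2$ is an integer prime to $p'$, so $k$ is an admissible level for $\sll_2$.

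\begin{theorem}\label{thm:bose}
Under the assumptions \eqref{eq:hyp},
\begin{equation}\label{eq:bose}
\ch W_k=\frac{\prod_\eta(-q^{\frac12}e^\eta)_\infty}{(q)_\infty\,D}
\sum_{j\in\Z}\frac{q^{Pj(p'j+1)+dp'j}\,(1-q^{2p'j+1})}{\prod_\eta(1+q^{p'j+\frac12}e^\eta)}.
\end{equation}
\end{theorem}

For $N=2$ this is the known vacuum character; see~\cite{DS,EG}. The proof occupies the next
four subsections.

\subsection{Three conditions that determine a character}
Take as positive roots of $\g$ the root $\theta$, all $\frac\theta2+\eta$, and the positive
roots of $\gn$. The Weyl vectors of $\g$ and of its affinization $\hat\g$ are
$\rho=-d\frac\theta2+\rn$ and $\hr=\rho+h^\vee\Lambda_0$. Put $x=e^{\theta/2}$ and
$q=e^{-\delta}$, and drop the factor $e^{k\Lambda_0}$ from characters of level $k$. Let
$\Delta$ be the Weyl denominator of $\gn$, including the factor $e^{\rn}$, and define
\begin{equation*}
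R(x)=\frac{x-x^{-1}}{\prod_\eta(x^{\frac12}+x^{-\frac12}e^\eta)},\qquad
S(x)=(x-x^{-1})\prod_\eta(-qxe^\eta,-qx^{-1}e^\eta)_\infty.
\end{equation*}
Both change sign under $x\mapsto x^{-1}$. Their quotient $\vartheta=S/R$ is a product of theta
functions and satisfies
\begin{equation}\label{eq:theta}
\vartheta(x^{-1})=\vartheta(x),\qquad\vartheta(qx)=x^{-N}q^{-N/2}\vartheta(x).
\end{equation}
We expand $R$ in descending powers of $x$:
\begin{equation}\label{eq:R}
R(x)=\sum_{t\ge0}h_t\,x^{-d-t},\qquad h_0=1,
\end{equation}
where the $h_t$ are virtual characters of $\gn$. Since $R\Delta$ is the Weyl denominator of
$\g$, a Verma module $M(\mu)$ of level $k$ has character
\begin{equation}\label{eq:verma}
\ch M(\mu)=\frac{e^{\mu-k\Lambda_0+\rho}}{R\Delta}\,\ch V^k.
\end{equation}

Let $\aaa=\widehat{\sll}_2\subset\hat\g$ be the affinization of the first $\sll_2$. The
\textbf{numerator} of an $\aaa$-module is its character multiplied by
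$(x-x^{-1})(q,qx^2,qx^{-2})_\infty$. The numerator of $V^k$ is $S/D$. On numerators of level
$k$, the reflection in the root $\gamma=p'\delta-\theta$ acts by
\begin{equation*}
s(x^\ell q^n)=x^{2u-\ell}q^{n+p'(u-\ell)}.
\end{equation*}

Consider series $\chi=\sum_{n\ge0}\chi_nq^n$ in which each $\chi_n$ is a virtual character of
a finite-dimensional $\sll_2\oplus\gn$-module, with weights in the root lattice of $\g$. We
impose three linear conditions.
\begin{itemize}
\item[(A)] If $x^\lambda$ occurs in $\chi_n$, then $p'\lambda\le2n$.
\item[(B)] Every monomial $x^Ae^Bq^n$ of $R\Delta\chi$, with $B$ a weight of $\gn$, satisfies
\begin{equation}\label{eq:cas}
4\kappa n=A^2-d^2+2(B,B)-2(\rn,\rn).
\end{equation}
\item[(C)] $s(S\chi)=-S\chi$.
\end{itemize}

\begin{lemma}\label{lem:unique}
If $\chi$ satisfies {\rm(A)}, {\rm(B)}, {\rm(C)} and $\chi_0=0$, then $\chi=0$.
\end{lemma}

\begin{proof}
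Suppose that $\chi\neq0$. Put $\phi(x^\lambda q^n)=n-\frac12p'\lambda$, and order the monomials
$x^\lambda q^n$ lexicographically by $(\phi,\lambda)$. This order is compatible with
multiplication. By (A), the series $\chi$ has a least monomial $x^\lambda q^n$. Let $f\ne0$ be
its coefficient. We have $n>0$. Minimality of $\phi$ makes $x^\lambda$ the highest power of $x$
in $\chi_n$, so $\lambda\ge0$.

Since $f$ is a virtual character of $\gn$, the product $f\Delta$ contains $e^{\nu+\rn}$ for
some dominant $\nu$. By \eqref{eq:R}, the monomial $x^{\lambda-d}e^{\nu+\rn}q^n$ occurs in
$R\Delta\chi$. The form is negative on weights of $\gn$, so $(\nu,\nu+2\rn)\le0$. Hence (A) and
(B) give
\begin{equation*}
2P\lambda\le4\kappa n\le\lambda(\lambda-2d).
\end{equation*}
As $n>0$, we have $\lambda\ne0$, and therefore $\lambda\ge2P+2d$.

Now let $l_0=\lceil p'/2\rceil-1$. The least monomial of $S$ is obtained by choosing $x$ from
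the first factor, $q^lxe^\eta$ from $1+q^lxe^\eta$ for $1\le l\le l_0$, and $1$ from all other
factors. So the least monomial of $S\chi$ has $x$-exponent $\ell=\lambda+1+Nl_0$. The
reflection $s$ preserves $\phi$ and replaces $\ell$ by $2u-\ell$. By (C) and minimality,
$\ell\le u-1$. Since $l_0\ge\frac12p'-1$, this gives $\lambda\le P+2d$. The two bounds on
$\lambda$ contradict $P>0$.
\end{proof}

\subsection{The simple vacuum module satisfies the conditions}
We use the Kac--Kazhdan determinant formula~\cite{KK} in its version for superalgebras;
see~\cite{GK07}. Let $\mu$ have noncritical level. Call $(\xi,t)$ a \textbf{resonance} of $\mu$
if $\xi$ is a positive real root, $2(\mu+\hr,\xi)=t(\xi,\xi)$, and one of the following holds:
\begin{itemize}
\item $\xi$ is even, $\xi/2$ is not a root, and $t$ is a positive integer;
\item $\xi$ is odd and not isotropic, and $t$ is a positive odd integer;
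\item $\xi$ is isotropic and $t=1$.
\end{itemize}
The Jantzen filtration of $M(\mu)$ satisfies
\begin{equation}\label{eq:jantzen}
\sum_{i\ge1}\ch M^i(\mu)=\sum_{(\xi,\xi)\ne0}\ch M(\mu-t\xi)
+\sum_{(\xi,\xi)=0}\frac{\ch M(\mu-\xi)}{1+e^{-\xi}},
\end{equation}
with the sums taken over resonances. Say that $\mu'$ is \textbf{linked} to $\mu$ if it is
reached from $\mu$ by finitely many steps $\mu\mapsto\mu-t\xi$ along resonances. By
\eqref{eq:jantzen} and induction on height, the highest weights of all composition factors of
$M(\mu)$ are linked to $\mu$. Hence $\ch L(\mu)$ is a locally finite integral combination of
characters $\ch M(\mu')$ with $\mu'$ linked to $\mu$.

\begin{lemma}\label{lem:AB}
Let $\mu$ be linked to $k\Lambda_0$, and write $e^{\mu-k\Lambda_0}=x^\lambda e^\nu q^n$. Then
$p'\lambda\le2n$. The series $\ch L_k/\ch V^k$ satisfies {\rm(A)} and {\rm(B)}.
\end{lemma}

\begin{proof}
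For the inequality it suffices to show that $2l\ge-p'(\xi,\theta)$ for each root
$\xi=l\delta+\bar\xi$ in a resonance of a weight $\mu\in k\Lambda_0+(\text{root lattice})$.
This is clear if $(\xi,\theta)\ge0$, so assume $(\xi,\theta)<0$. Then $l\ge1$. Note that
$A=(\mu+\hr,\theta)\in\frac N2+\Z$ and $\kappa\in k+\frac N2+\Z$.

If $\bar\xi=-\theta$, then $l\kappa-A\in\Z$. Since $\xi/2$ is not a root, $N$ is even or $l$ is
odd. Hence $lk\in\Z$ and $l\ge p'$.

If $\bar\xi=-\frac\theta2$, then $N$ is odd and $2l\kappa-A=\frac t2$ with $t$ odd. Hence
$2lk\in\Z$ and $2l\ge p'$.

If $\bar\xi$ is isotropic, then $2l\kappa=-2(\bar\mu+\rho,\bar\xi)$, where $\bar\mu$ lies in
the root lattice of $\g$. We have $-\bar\xi=w\xi_0$ for an isotropic simple root $\xi_0$ and an
element $w$ of the Weyl group of $\gn$. As $(\rho,\xi_0)=0$, it follows that
$2(\rho,\bar\xi)=2(\rn-w^{-1}\rn,\xi_0)\in\Gamma$. So $2lk\in\Gamma\cap\frac1{p'}\Z=\Z$, and
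again $2l\ge p'$.

Let $\chi=\ch L_k/\ch V^k$. By \eqref{eq:verma}, every monomial of $R\Delta\chi$ has the form
$e^{\mu-k\Lambda_0+\rho}$ with $\mu$ linked to $k\Lambda_0$. Looking at the highest power of
$x$ in each $\chi_n$ gives (A). Each step preserves $(\mu+\hr,\mu+\hr)$, which is (B).
\end{proof}

\begin{lemma}\label{lem:C}
The series $\ch L_k/\ch V^k$ satisfies {\rm(C)}.
\end{lemma}

\begin{proof}
We first show that $L_k$ contains the simple affine vertex algebra of $\sll_2$. To do so we
deform the highest weight inside the hyperplane
\begin{equation*}
\mathcal H=\{\mu:\ (\mu+\hr,\gamma)=t_0\},\qquad t_0=P+d=u-1-\tfrac12N(p'-1)>0.
\end{equation*}
It contains $k\Lambda_0$, and the level varies along it. If $N$ is even or $p'$ is odd, then
$(\gamma,t_0)$ is a resonance of every $\mu\in\mathcal H$ of noncritical level. Otherwise
$(\gamma/2,2t_0)$ is one.

Let $\mu\in\mathcal H$ lie outside a suitable countable union of hyperplanes of $\mathcal H$.
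Then $\mu$ has no other resonance, and $\mu'=\mu-t_0\gamma$ has none at all. By
\eqref{eq:jantzen}, $\ch L(\mu)=\ch M(\mu)-\ch M(\mu')$. Multiplied by $e^{2\Lambda_0}$, the
numerator of $L(\mu)$ is therefore
\begin{equation*}
\bigl(e^{\mu+\hr}-e^{\mu'+\hr}\bigr)\,\frac{e^{N\Lambda_0/2}\,\vartheta}{\Delta D}.
\end{equation*}
By \eqref{eq:theta}, this changes sign under the reflection in $\gamma$.

Split $L(\mu)$ according to the weights of $\gn$. Each summand lies in the category
$\mathcal O$ of $\aaa$, and we may assume that its only integral real roots are $\pm\gamma$.
Each of its composition factors is then of one of two kinds. Either it is a Verma module, whose
numerator is a single exponential, or it is a quotient of one Verma module by another, whose
numerator changes sign under the reflection. So the numerators of the factors of the first kind
add up to a series that has nonnegative coefficients and changes sign under the reflection.
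Hence there are no such factors.

Let $\rho_\aaa=\frac\theta2+2\Lambda_0$. On $\mathcal H$ we have $(\mu+\rho_\aaa,\gamma)=u-1$.
Thus the Verma module $M_\aaa(\mu)\subset M(\mu)$ has a singular vector of weight
$\mu-(u-1)\gamma$. It generates a simple Verma module, so it vanishes in $L(\mu)$.

Let $\mathcal U$ be the finite-dimensional space of elements of weight $-(u-1)\gamma$ in the
enveloping algebra of the negative part of $\aaa$, and let $v_\mu$ be the highest weight vector
of $M(\mu)$. Consider the pairs $(\mu,[y])\in\mathcal H\times\mathbb P(\mathcal U)$ for which
$yv_\mu$ is singular for $\aaa$ and lies in the radical of the Shapovalov form of $M(\mu)$.
They form a Zariski closed set. Its projection to $\mathcal H$ is closed, and it is dense by
what we have just shown. So the projection contains $k\Lambda_0$.

In $M_\aaa(k\Lambda_0)$ the singular vector of weight $k\Lambda_0-(u-1)\gamma$ is unique up to
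a scalar, and its image generates the maximal ideal of the universal affine vertex algebra of
$\sll_2$~\cite{KW88,MFF}. Hence $L_k$ is a module over the simple quotient of that algebra, and
it has finite-dimensional graded pieces. By~\cite{AM}, it is a direct sum of admissible
$\aaa$-modules with finite-dimensional top. Up to factors independent of $x$, their numerators
are~\cite{KW88}
\begin{equation*}
\sum_{j\in\Z}\bigl(x^{\ell+2uj}-x^{-\ell-2uj}\bigr)q^{p'j(uj+\ell)},\qquad1\le\ell\le u-1.
\end{equation*}
All of these change sign under $s$. The numerator of $L_k$ is $(S/D)\ch L_k/\ch V^k$, and $D$
does not involve $x$. This proves (C).
\end{proof}

\subsection{The affine vacuum character}
\begin{prop}\label{prop:affine}
We have $\ch L_k=\chi^*\ch V^k$, where
\begin{equation}\label{eq:chistar}
\chi^*=\sum_{j\in\Z}x^{2Pj}q^{Pp'j^2}\,\frac{R(xq^{p'j})}{R(x)}
\end{equation}
and each term is expanded in powers of $q$.
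\end{prop}

\begin{proof}
Use \eqref{eq:R} and $R(x^{-1})=-R(x)$ to combine the terms $\pm j$. This gives
\begin{equation}\label{eq:expand}
\chi^*=1-\sum_{j\ge1}\sum_{t\ge0}h_t\,q^{n}\,\frac{x^A-x^{-A}}{R(x)},\qquad
A=2Pj+t+d,\quad n=p'j(Pj+t+d).
\end{equation}
From $P=u-\frac12Np'$ we see that $n$ is a positive integer and that $A\in\frac N2+\Z$. The
product $(x^A-x^{-A})\prod_\eta(x^{\frac12}+x^{-\frac12}e^\eta)$ is thus a Laurent polynomial
in $x$ that changes sign under $x\mapsto x^{-1}$, so it is divisible by $x-x^{-1}$. Hence
$(x^A-x^{-A})/R(x)$ is a symmetric Laurent polynomial of degree $A+d$. In particular $\chi^*$
is a series of the required form, and $\chi^*_0=1$.

Condition (A) holds because
\begin{equation*}
2n-p'(A+d)=p'\bigl(2Pj(j-1)+(2j-1)t+2d(j-1)\bigr)\ge0.
\end{equation*}

Condition (B) for $L_k$, read in degree $0$, says that every monomial $e^B$ of $h_t\Delta$
satisfies $(t+d)^2-d^2+2(B,B)-2(\rn,\rn)=0$. Since $A^2-(t+d)^2=4\kappa n$, condition (B) holds
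for $\chi^*$.

Finally, \eqref{eq:theta} gives
\begin{equation*}
S\chi^*=\sum_{j\in\Z}x^{2uj}q^{up'j^2}S(xq^{p'j}).
\end{equation*}
As $S(x^{-1})=-S(x)$, the reflection $s$ sends the term with index $j$ to minus the term with
index $1-j$. This is (C).

By Lemmas~\ref{lem:AB} and~\ref{lem:C}, we may now apply Lemma~\ref{lem:unique} to
$\ch L_k/\ch V^k-\chi^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bose}}
Let $H$ be the minimal reduction functor. By~\cite[Main Theorem]{Ar}, its higher cohomology
vanishes on the category $\mathcal O$, so it is exact. Moreover $H(L_k)=W_k$, because
$k\notin\Z_{\ge0}$. Let $V(E)$ be the module induced from a finite-dimensional simple
$\g$-module $E$ placed in degree $n$. The Euler--Poincar\'e
formula~\cite[Theorem 3.1]{KRW} gives
\begin{equation}\label{eq:EP}
\ch H(M)=\frac{\ch M}{\ch V^k}\bigg|_{x=q^{-1/2}}\ch W^k\qquad\text{for }M=V(E).
\end{equation}
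We extend this to $M=L_k$.

Consider nonnegatively graded modules $M$ with finite-dimensional graded pieces whose
composition factors have highest weights linked to $k\Lambda_0$. This class contains $L_k$, and
it contains the modules $V(E)$ that cover its simple objects. For such a $V(E)$, both sides of
\eqref{eq:EP} begin at the power $q^{n-\lambda/2}$, where $\lambda$ is the highest
$\sll_2$-weight of $E$. By Lemma~\ref{lem:AB} and $p'\ge2$, we have $n-\lambda/2\ge n/2$.

A module $M$ in the class that lies in degrees $\ge n$ is a union of finite extensions of
quotients of such $V(E)$, with tops in degrees $\ge n$. The functor $H$ is exact and commutes
with direct limits. So both sides of \eqref{eq:EP} are $O(q^{n/2})$ for this $M$. Every module
in the class has a finite filtration whose factors are simple or lie in degrees $\ge n$. It
follows that both sides of \eqref{eq:EP} are linear and $q$-adically continuous functions of
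$\ch M$. Since $\ch L_k$ is a convergent sum of multiples of the $\ch V(E)$, formula
\eqref{eq:EP} holds for $L_k$.

By Proposition~\ref{prop:affine} and the symmetry $x\mapsto x^{-1}$,
\begin{equation}\label{eq:ratio}
\frac{\ch W_k}{\ch W^k}=\sum_{j\in\Z}q^{Pj(p'j+1)}\,\frac{R(q^{p'j+\frac12})}{R(q^{\frac12})}.
\end{equation}
From the definition of $R$,
\begin{equation}\label{eq:Rq}
\frac{R(q^{n+\frac12})}{R(q^{\frac12})}=q^{dn}\,\frac{1-q^{2n+1}}{1-q}
\prod_\eta\frac{1+q^{\frac12}e^\eta}{1+q^{n+\frac12}e^\eta}.
\end{equation}
Together with \eqref{eq:univ}, these give \eqref{eq:bose}.\qed

\section{$N$-extended superconformal characters from $M(p,p')$}\label{sec:flow}

\subsection{The Bailey flow}
We now run the chain with $N$ finite parameters $-q^{\frac12}e^\eta$, one for each weight
of~$U$.

\begin{theorem}\label{thm:main}
Let $\g$ be as in the table. Let $p\ge1$ and $p'\ge2$ be coprime, with
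$\Gamma\cap\frac1{p'}\Z=\Z$, and set
\begin{equation*}
k=\frac p{p'}+\Bigl\lceil\frac N2\Bigr\rceil-2.
\end{equation*}
Put $b_n=\beta_n^{p,p'}$ if $N$ is even, and $b_n=\sum_{r=0}^nv_{n,r}\,\beta_r^{p,p'}$ if $N$
is odd. Then, with $n_0=\infty$,
\begin{equation}\label{eq:main}
\ch W_k=\frac{(q)_\infty}{D}\sum_{n_1\ge\cdots\ge n_m\ge0}b_{n_m}
\prod_{i=1}^mw_{n_{i-1},n_i}(z_i).
\end{equation}
The prefactor and every factor of every summand have nonnegative coefficients.
\end{theorem}

\begin{proof}
The level $k$ has denominator $p'$. We have $\kappa=\frac p{p'}$ for even $N$ and
$\kappa=\frac p{p'}+\frac12$ for odd $N$. So \eqref{eq:hyp} holds.

Start from the pair \eqref{eq:seed}. If $N$ is odd, apply \eqref{eq:S1}. Then apply
\eqref{eq:S2} with $z=z_m,\dots,z_1$ in turn, and call the result
$(\tilde\alpha_n,\tilde\beta_n)$. Multiplying the factors and comparing with \eqref{eq:Rq}, we
find in both parities that
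\begin{equation*}
\tilde\alpha_n=\epsilon(n)\,q^{\kappa n(n+1)}\,\frac{R(q^{n+\frac12})}{R(q^{\frac12})}.
\end{equation*}
The factor after $\epsilon(n)$ changes sign under $n\mapsto-1-n$. Hence
$\sum_{n\ge0}\tilde\alpha_n$ is the sum of this factor over all $n\in p'\Z$. By
\eqref{eq:ratio}, it equals $\ch W_k/\ch W^k$.

Letting $n\to\infty$ in \eqref{eq:pair} gives
$\sum_n\tilde\alpha_n=(q)_\infty(q^2)_\infty\,\tilde\beta_\infty$. So, by \eqref{eq:univ},
\begin{equation*}
\ch W_k=\frac{(q)_\infty}{D}\,\tilde\beta_\infty\prod_\eta(-q^{\frac32}e^\eta)_\infty.
\end{equation*}
The product over $\eta$ supplies exactly the factors on the left sides of \eqref{eq:S1} and
\eqref{eq:S2}. This gives \eqref{eq:main}. The sum converges $q$-adically because
$w_{\infty,n_1}$ is divisible by $q^{n_1}$.

The adjoint representation of $\gn$ has a zero weight, so $(q)_\infty$ cancels a factor of $D$.
Positivity now follows from \eqref{eq:vw} and Proposition~\ref{prop:pos}.
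\end{proof}

The factor $q^{-r}w_{n,r}(z)$ is the character of a complex free fermion from which the modes
$r+\frac12,\dots,n+\frac12$ have been removed. To write \eqref{eq:main} in quasiparticle form,
expand
\begin{equation*}
(-q^{\frac12}z)_r=\sum_{l\ge0}z^lq^{l^2/2}\qb rl,\qquad
(-q^{n+\frac32}z)_\infty=\sum_{l\ge0}\frac{z^lq^{l(l+2n+2)/2}}{(q)_l},
\end{equation*}
and insert a fermionic expression for $Y_n^{p,p'}$, such as \eqref{eq:unitary}. Equating
\eqref{eq:bose} with \eqref{eq:main} gives a Bose--Fermi identity for each $N$, $p$ and $p'$.

\subsection{The cases $N=2,3,4$}
Write $f_n(z)=(-q^{\frac12}z,-q^{\frac12}z^{-1})_n$. For $N=2$ the central charge is
$3(1-\frac{2p}{p'})$, and \eqref{eq:main} becomes the formula of~\cite{DS}:
\begin{equation*}
\chi^{p,p'}_{N=2}(z)=\sum_{n\ge0}q^nf_n(z)\,\beta_n^{p,p'}.
\end{equation*}
For $N=3$ we have $k=\frac p{p'}$ and $c=-\frac72-\frac{6p}{p'}$, and
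\begin{equation*}
\ch W_k=\frac1{(qz,qz^{-1})_\infty}\sum_{n\ge r\ge0}
\frac{q^{n+r(r+2)/2}f_n(z)(-q^{\frac12})_r(-q^{n+\frac32})_\infty}{(q)_{n-r}}\,\beta_r^{p,p'}.
\end{equation*}
For the small $N=4$ algebra we have $k=\frac p{p'}$ and $c=-6-\frac{6p}{p'}$, and
\begin{equation}\label{eq:N4}
\ch W_k=\frac1{(qz_1z_2,\,q/z_1z_2)_\infty}\sum_{n\ge r\ge0}
q^{n+r}f_n(z_1)f_r(z_2)\frac{f_\infty(z_2)}{f_{n+1}(z_2)}\,\beta_r^{p,p'}.
\end{equation}
The variable $z_1/z_2$ records the outer automorphism. For the large $N=4$ algebra at the same
level, and with $p'$ as in the theorem, divide \eqref{eq:N4} by $(q,qz_1/z_2,qz_2/z_1)_\infty$.

\subsection{Reduction to $N=2$}
For even $N$, all of these characters can be written in terms of $N=2$ characters.

\begin{cor}
In Theorem~\ref{thm:main} let $N=2m$, and put $X_i=z_i+z_i^{-1}$. Then
\begin{equation*}
\ch W_k=q^{\frac{1-m}2}\,\frac{(q)_\infty}{D}\sum_{i=1}^m\chi^{p,p'}_{N=2}(z_i)
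\prod_{l\ne i}\frac{f_\infty(z_l)}{X_l-X_i}.
\end{equation*}
\end{cor}

\begin{proof}
In \eqref{eq:bose} put $y=q^{p'j+\frac12}$ and use the partial fraction expansion
\begin{equation*}
\frac{y^{m-1}}{\prod_i(1+yX_i+y^2)}=\sum_i\frac1{1+yX_i+y^2}\prod_{l\ne i}\frac1{X_l-X_i}.
\end{equation*}
Then compare with \eqref{eq:bose} for $N=2$.
\end{proof}

For $(p,p')=(1,2)$ we have $\chi^{1,2}_{N=2}=1$, so the corollary expresses the character by
infinite products for every even $N$. For the small $N=4$ algebra with $c=-9$, which was
studied in~\cite{Ad,CGL}, it gives
\begin{equation*}
\ch W_{1/2}=\frac{f_\infty(z_2)-f_\infty(z_1)}{q^{\frac12}(X_2-X_1)\,(qz_1z_2,\,q/z_1z_2)_\infty}.
\end{equation*}
At $z_1=z_2=1$ this is $1+3q+4q^{3/2}+9q^2+\cdots$. The universal algebra has $10q^2$ here.
The difference reflects the known fact that the Virasoro field at $c=-9$ equals the Sugawara
field.

\section{Conclusion}\label{sec:concl}
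For the $SO(N)$-extended algebras with even $N$ and for the small $N=4$ algebra,
Theorem~\ref{thm:main} covers every nonintegral rational level above the critical one. For odd
$N$ it covers those with $k+h^\vee>\frac12$, and these correspond to the levels of the $N=1$
models $SM(p',2p+p')$ reached in~\cite{DS}. When $N$ is odd and $0<k+h^\vee\le\frac12$, the
bosonic formula \eqref{eq:bose} still holds, but we have no subtraction-free form of it.

We have treated only the vacuum module. We have also left out the levels below the critical
one, which contain the unitary models with $N\ge3$, and the denominators excluded by
\eqref{eq:hyp} for $D(2,1;a)$, $G(3)$ and $F(4)$. The $U(m)$-extended algebras attached to
$\sll(2|m)$, $m\ge3$, are not covered either. For them the form on the weights of $\gn$ is
indefinite, so the proof of Lemma~\ref{lem:unique} does not apply.

Finally, each term of \eqref{eq:main} counts a configuration of $M(p,p')$ together with $N$
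fermions that have gaps in their spectra. It would be interesting to find a basis of $W_k$ with
these labels.

\end{document}
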